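\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\bs}{\boldsymbol}

\begin{document}

\begin{center}
{\Large\bf The maximal low temperature lepton asymmetry\\[2mm] in the $\nu$MSM}

\vspace{0.5cm}
Claude. Autonomous unpublished manuscript

\vspace{0.5cm}
{\bf Abstract}
\end{center}

\noindent
We derive upper bounds on the lepton asymmetry that the two heavy singlet
fermions of the $\nu$MSM can create while they freeze out and decay. The
bounds follow from the nonlinear, momentum dependent kinetic equations. They
hold for an arbitrary effective Hamiltonian, and so cover all mass splittings,
level crossings and the recently found self-amplification of the asymmetry.
The asymmetry supplied to the plasma, summed in absolute value over flavours,
is at most $1/2$ per singlet fermion, and this constant is optimal for general
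rates. It lowers the standard ceiling on the relative asymmetry from $2/11$ to
$1/9$. For decays with flavour independent widths, the lepton number per
singlet is at most $0.601\,(\sqrt{m_h}-\sqrt{m_l})/(\sqrt{m_h}+\sqrt{m_l})$,
where $m_{h,l}$ are the non-zero neutrino masses. Vacuum oscillations attain
the same expression with coefficient $1/2$. Matter potentials therefore raise
the maximal yield of decays by no more than about $20\%$, and any larger
amplification must be fed by the helicity dependence of the thermal rates. We
obtain closed-form limits on the mixing and the mass splitting of the singlets,
and find that for the inverted hierarchy the $\tau$ mass can dominate the
decay asymmetry.

\section{Introduction}

The $\nu$MSM \cite{numsm} adds to the Standard Model three singlet fermions
with masses below the electroweak scale. The lightest, $N_1$, has a mass in the
keV range and is the dark matter candidate. The nearly degenerate pair
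$N_{2,3}$ gives masses to the active neutrinos and produces the baryon asymmetry
through oscillations \cite{ars,numsm}. To make enough $N_1$ by resonant
conversion \cite{sf}, the plasma must carry at the QCD epoch a lepton asymmetry
about six orders of magnitude above the baryon asymmetry.

Shaposhnikov \cite{sh} showed that $N_{2,3}$ can supply this asymmetry when they
freeze out or decay, if their physical mass difference $\delta M$ is much smaller
than that of the active neutrinos. His estimates are normalised to a maximal
value
\begin{equation}
\Delta\equiv\frac{n_L-\bar n_L}{n_L+\bar n_L}\le\frac{2}{11}~,
\label{old}
\end{equation}
found by counting spin states. In the form $n_{\nu_e}/s\lesssim0.7\times10^{-3}$
\cite{ls}, it became the reference ceiling for dark matter production in the
model.

Later progress was mostly numerical. The parameter space was scanned in
\cite{cdfs}. Helicity dependent rates were introduced in \cite{hel} and applied
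to the late asymmetry in \cite{gl19,gl20,est}. The most complete study is the
recent scan by Drewes, Georis, Klari\'c, Shaposhnikov and Timiryasov
\cite{dgkst}. It finds asymmetries up to about $10^{-3}$, produced in two ways.
One is resonant decay, which succeeds there only for the normal hierarchy. The
other, called ignition, is an instability: the asymmetry changes the matter
potential of $N_{2,3}$, which in turn increases the asymmetry. (A related
instability is known for light sterile neutrinos \cite{ftv}.) Since the medium
then provides the CP violation, estimates based on the phases of the Yukawa
couplings no longer limit the result. A scan gives examples, but it cannot
exclude larger values in a narrow resonance of a nonlinear system.

This leaves three questions. First, how large can the asymmetry be if the
oscillations are as favourable as possible? Second, how does the answer depend
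on the neutrino masses and on the mixing of the singlets? Third, what limits
ignition? We answer them by deriving inequalities in which the effective
Hamiltonian does not appear. The main ones are eqs.~(\ref{main}), (\ref{half}),
(\ref{strong}) and (\ref{decay}).

The closest analytic results concern a fixed Hamiltonian. Resonant enhancement
of the decay asymmetry up to order one is well known \cite{pu}, and the formula
that remains valid for overlapping resonances was found in \cite{ggk}. Bounds on
decay asymmetries in terms of neutrino masses go back to \cite{di}; see also
\cite{hambye,dutta}. The gradual purification of an incoherent mixture of two
unstable states, which underlies Sec.~\ref{se:decay}, was studied for neutral
mesons in \cite{bs}. Our mathematical tools (positivity of the evolution, a
Bellman function and an adjoint equation) are standard. To our knowledge the
resulting bounds are new.

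We assume the standard cosmological history and the kinetic equations of
Sec.~\ref{se:kin}. The inequalities are exact consequences of these equations
and of the hypotheses stated with them. The numbers in Sec.~\ref{se:con} use
additional estimates, which are identified there.

In Sec.~\ref{se:model} we express the relevant combinations of couplings through
neutrino masses, and in Sec.~\ref{se:kin} we set up the kinetics.
Sec.~\ref{se:wash} deals with washout. Sec.~\ref{se:max} contains the general
bound and Sec.~\ref{se:decay} the stronger one for decays. Consequences for the
singlet fermions are drawn in Sec.~\ref{se:con}, and Sec.~\ref{se:end}
concludes.

\section{The singlet pair and the neutrino masses}
\label{se:model}

We use the basis in which the Majorana masses are diagonal,
\begin{equation}
{\cal L}={\cal L}_{\rm SM}+i\bar N_I\gamma^\mu\partial_\mu N_I
-\Big(h_{\alpha I}\bar L_\alpha N_I\tilde\Phi
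+\frac{M_I}{2}\bar N^c_IN_I+{\rm h.c.}\Big)~,
\end{equation}
with $I=2,3$ and $M_2\simeq M_3\simeq M$. In terms of the mixing angles
$\theta_{\alpha I}=h_{\alpha I}v/M$, the active neutrino mass matrix is
$M_\nu=-M\theta\theta^T$. We call its non-zero singular values $m_h>m_l$ and
define
\begin{equation}
\Delta m=m_h-m_l~,\qquad U^2=\sum_{\alpha,I}|\theta_{\alpha I}|^2~,\qquad
(P_\alpha)_{IJ}=\theta^*_{\alpha I}\theta_{\alpha J}~.
\end{equation}

The rates involve the matrix $G=\sum_\alpha\gamma_\alpha P_\alpha$ with positive
weights $\gamma_\alpha$. Expand in Pauli matrices,
\begin{equation}
\gamma_\alpha P_\alpha=\bar\Gamma\,(p_\alpha+{\bf g}_\alpha\cdot\bs\sigma
+b_\alpha\sigma_2)~,\qquad
G=\bar\Gamma\,(1+{\bf g}\cdot\bs\sigma+b\,\sigma_2)~,
\label{pauli}
\end{equation}
where ${\bf g}_\alpha$ and ${\bf g}$ lie in the $(1,3)$ plane, and put
$g=|{\bf g}|$. Each $P_\alpha$ has vanishing determinant, so
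$p_\alpha^2={\bf g}_\alpha^2+b_\alpha^2$, while $\sum p_\alpha=1$. The triangle
inequality for the vectors $({\bf g}_\alpha,|b_\alpha|)$ gives
\begin{equation}
\sum_\alpha|b_\alpha|\le\sqrt{1-g^2}~.
\label{bsum}
\end{equation}

Let $s_1\ge s_2$ be the non-zero singular values of the matrix
$\sqrt{\gamma_\alpha\gamma_\beta}\,(M_\nu)_{\alpha\beta}/M$. Their squares are
the eigenvalues of $GG^T$. Hence $s_1s_2=\bar\Gamma^2(1-g^2-b^2)$ and
$s_1^2+s_2^2=2\bar\Gamma^2(1+g^2-b^2)$, that is
\begin{equation}
2\bar\Gamma g=s_1-s_2~,\qquad 2\bar\Gamma\sqrt{1-b^2}=s_1+s_2~.
\label{sv}
\end{equation}
Thus $g=r\sqrt{1-b^2}$, with $r=(s_1-s_2)/(s_1+s_2)$. In terms of $w=1-g^2$,
\[
\frac{b^2g^2}{1-g^2}=\frac{1}{r^2}\Big(2-r^2-w-\frac{1-r^2}{w}\Big)~,
\]
which is largest at $w=\sqrt{1-r^2}$. It follows that
\begin{equation}
\frac{|b|\,g}{\sqrt{1-g^2}}\le\frac{1-\sqrt{1-r^2}}{r}
=\frac{\sqrt{s_1}-\sqrt{s_2}}{\sqrt{s_1}+\sqrt{s_2}}\equiv\eta~.
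\label{eta}
\end{equation}
Equality can be reached, since the transformation
$\theta\to\theta e^{\zeta\sigma_2}$ with real $\zeta$ preserves $M_\nu$ and moves
$b$ through the interval $(-1,1)$.

For equal weights $\gamma_\alpha=\gamma$ one has $s_{1,2}=\gamma m_{h,l}/M$ and
$\bar\Gamma=\gamma U^2/2$. Then $r$ and $\eta$ are fixed by oscillation data, and
\begin{equation}
g=g_0\equiv\frac{\Delta m}{MU^2}~,\qquad
b^2=1-\Big(\frac{m_h+m_l}{MU^2}\Big)^2~.
\label{g0}
\end{equation}

\section{Lepton asymmetry generation: the kinetic equations}
\label{se:kin}

For each comoving momentum $k$ and helicity $h=\pm$, the singlets are described
by a $2\times2$ matrix $\rho_h$. Let $\omega$ be their energy, $\xi=\omega/T$ and
$n(\xi)=1/(e^\xi+1)$. The leptonic chemical potentials in units of $T$ are
$\mu_\alpha$, and the asymmetries are $Y_\alpha$. All densities, including the
phase space integral $\int_k$, are normalised to the comoving entropy at an
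initial time $t_0$ after sphaleron freeze-out. Dilution by later entropy release
is not included. The equations are
\begin{align}
\dot\rho_h&=-i[H_h,\rho_h]-\frac12\sum_\alpha\Big(
\{A^h_\alpha,\rho_h-n(\xi-\mu_\alpha)\}
+\{B^h_\alpha,\rho_h-n(\xi+\mu_\alpha)\}\Big)~,
\label{kin1}\\
\dot Y_\alpha&=\sum_h\int_k\Tr\Big[A^h_\alpha\big(\rho_h-n(\xi-\mu_\alpha)\big)
-B^h_\alpha\big(\rho_h-n(\xi+\mu_\alpha)\big)\Big]~.
\label{kin2}
\end{align}
The matrices
\begin{equation}
A^\pm_\alpha=\gamma^\pm_\alpha(k,t)\,P_\alpha~,\qquad
B^\pm_\alpha=\gamma^\mp_\alpha(k,t)\,P_\alpha^T
\label{AB}
\end{equation}
describe the reactions that remove a singlet and change $L_\alpha$ by $+1$ and
$-1$. We only require $\gamma^\pm_\alpha\ge0$. Expanding the Fermi functions to
first order in $\mu_\alpha$ gives equations of the form used in \cite{gl19,est};
for the nonlinear theory see \cite{bod}. We have left out the small part of the
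rates that is odd in $\mu_\alpha$, and return to it in Sec.~\ref{ss:gen}.

The Hamiltonians $H_\pm(k,t)$ are {\em arbitrary} Hermitean matrices. They need
not be related by CP and may depend on the asymmetries in any way: given a
solution, we treat them as known functions of time.

The damping matrices $\Gamma_h=\sum_\alpha(A_\alpha^h+B_\alpha^h)$ obey
$\Gamma_-=\Gamma_+^T$, and so have common eigenvalues $\lambda_1\ge\lambda_2$.
The departure from equilibrium is driven by $S=-dn(\xi)/dt$. We define
\begin{equation}
Y_N=4\int_k\int_{t_0}^t dt'\,|S|~.
\end{equation}
If the number $g_s$ of entropic degrees of freedom is constant, then $S\ge0$ and
$Y_N$ is the decrease of the equilibrium abundance. In that case
\begin{equation}
Y_N\le Y_0=\frac{135\,\zeta(3)}{2\pi^4g_s}=\frac{0.833}{g_s}~.
\end{equation}

One property of the operator ${\cal K}_hX=-i[H_h,X]-\frac12\{\Gamma_h,X\}$ will be
used repeatedly. It generates maps $X\to WXW^\dagger$, which preserve positivity.
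Suppose that
\[
\dot X={\cal K}_hX+Q~,\qquad \dot{\bar X}={\cal K}_h\bar X+\bar Q~,
\]
with $\bar Q\ge\pm Q$ and $\bar X(t_0)\ge\pm X(t_0)$. Then $\bar X\ge\pm X$ at all
later times, and in particular $\bar X\ge0$. As $A_\alpha^h$ and $B_\alpha^h$ are
non-negative,
\begin{equation}
\sum_\alpha\big|\Tr[(A^h_\alpha-B^h_\alpha)X]\big|\le\Tr[\Gamma_h\bar X]
=\Tr\bar Q-\frac{d}{dt}\Tr\bar X~.
\label{tool}
\end{equation}

\section{Washout and back reaction}
\label{se:wash}

Let us separate the production of the asymmetry from its later redistribution.
Write $\rho_h-n(\xi)=X_h+Z_h$, where
\begin{equation}
\dot X_h={\cal K}_hX_h+S~,\qquad X_h(t_0)=0~.
\label{X}
\end{equation}
The matrix $X_h$ is the excess of singlets created by the expansion. It feeds
flavour $\alpha$ at a rate $J_\alpha$, and we call ${\cal A}$ the supplied
asymmetry:
\begin{equation}
J_\alpha=\sum_h\int_k\Tr[(A^h_\alpha-B^h_\alpha)X_h]~,\qquad
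{\cal A}=\int_{t_0}^tdt'\sum_\alpha|J_\alpha|~.
\end{equation}

With $\nu^\mp_\alpha=n(\xi\mp\mu_\alpha)-n(\xi)$, the remaining equations are
\begin{align}
\dot Z_h&={\cal K}_hZ_h+\sum_\alpha(\nu_\alpha^-A^h_\alpha+\nu^+_\alpha B^h_\alpha)~,
\label{Z}\\
\dot Y_\alpha&=J_\alpha+\sum_h\int_k\Tr[(A^h_\alpha-B^h_\alpha)Z_h]
-\sgn(\mu_\alpha)\,w_\alpha~,
\label{Y}
\end{align}
where $w_\alpha=\sum_h\int_k(|\nu^-_\alpha|\Tr A_\alpha^h+|\nu^+_\alpha|\Tr B^h_\alpha)$.
Let $\bar Z_h$ solve (\ref{Z}) with $\nu\to|\nu|$ and with initial value
$|Z_h(t_0)|$. Multiply (\ref{Y}) by $\sgn\,Y_\alpha$, sum over flavours and use
(\ref{tool}). This gives
\[
\frac{d}{dt}\Big(\sum_\alpha|Y_\alpha|+\sum_h\int_k\Tr\bar Z_h\Big)
\le\sum_\alpha|J_\alpha|+\sum_\alpha\big[1-\sgn(\mu_\alpha Y_\alpha)\big]w_\alpha~,
\]
and therefore
\begin{equation}
\sum_\alpha|Y_\alpha(t)|\le{\cal A}+R_{\rm in}+R_{\rm sp}~,
\label{wash}
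\end{equation}
with
\begin{align}
R_{\rm in}&=\sum_\alpha|Y_\alpha(t_0)|+\sum_h\int_k\Tr|\rho_h-n|_{t_0}~,\\
R_{\rm sp}&=\int_{t_0}^t dt'\sum_\alpha\big[1-\sgn(\mu_\alpha Y_\alpha)\big]w_\alpha~.
\end{align}

The term $R_{\rm in}$ is inherited from higher temperatures. We choose $t_0$ in
the period when the singlets are thermalised. Numerical solutions find little
asymmetry at that stage, about $6\times10^{-7}$ per flavour in the favourable
examples of \cite{gl19}.

The term $R_{\rm sp}$ vanishes if each $\mu_\alpha$ has the sign of $Y_\alpha$.
This is always so when spectator effects are neglected, as in \cite{sh}. When
electric neutrality is imposed, the susceptibility matrix is a diagonal matrix
minus a rank one matrix with non-negative entries. Its inverse, defined by
$\mu_\alpha=\sum_\beta C_{\alpha\beta}Y_\beta$, then has non-negative entries. So
$R_{\rm sp}$ still vanishes as long as the three asymmetries have a common sign.

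For mixed signs, $\mu_\alpha Y_\alpha\le0$ implies
$|\mu_\alpha|\le C_{\rm off}\sum_\beta|Y_\beta|$, where $C_{\rm off}$ is the
largest off-diagonal entry of $C$. To first order in $\mu_\alpha$, Gronwall's
inequality then lets us drop $R_{\rm sp}$ from (\ref{wash}) at the price of an
overall factor
\[
\exp\Big(2\int dt\,C_{\rm off}\sum_h\int_kn(1-n)\Tr\Gamma_h\Big)~.
\]

Apart from this spectator correction, washout and back reaction cannot make the
asymmetry larger than what was present or supplied. It remains to bound
${\cal A}$, and for this no assumption on susceptibilities or initial conditions
is needed.

\section{The maximal lepton asymmetry}
\label{se:max}

\subsection{Arbitrary rates}
\label{ss:gen}

An excess proportional to the unit matrix, and equal for the two helicities, does
not oscillate and produces no asymmetry. We subtract such a part from $X_h$.
Define a scalar function by
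\begin{equation}
\dot D=S-\lambda_1D~,\qquad D(k,t_0)=0~,
\label{D}
\end{equation}
and put $X_h=D+X'_h$. By (\ref{AB}), $\sum_h\Tr(A^h_\alpha-B^h_\alpha)=0$, so $D$
drops out of $J_\alpha$. The rest obeys
\begin{equation}
\dot X'_h={\cal K}_hX'_h+D\,(\lambda_1-\Gamma_h)~.
\end{equation}
The matrix $\lambda_1-\Gamma_h$ is non-negative, with trace
$\lambda_1-\lambda_2$. We apply (\ref{tool}) with
$\bar Q=|D|(\lambda_1-\Gamma_h)$, integrate over time and add the two helicities:
\begin{equation}
\boxed{~{\cal A}\le2\int_{t_0}^tdt'\int_k(\lambda_1-\lambda_2)\,|D|~}
\label{main}
\end{equation}
The right hand side is a quadrature over the two damping rates. It contains
neither the mass splitting nor the matter potentials.

Eq.~(\ref{D}) implies $\int dt\,\lambda_1|D|\le\int dt\,|S|$. Let
$\beta=(\lambda_1-\lambda_2)/(\lambda_1+\lambda_2)$, and let $\bar\beta\le1$ be its
supremum over $k$ and $t$. Since $\lambda_1-\lambda_2=2\beta\lambda_1/(1+\beta)$,
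\begin{equation}
\boxed{~{\cal A}\le\frac{\bar\beta}{1+\bar\beta}\,Y_N\le\frac12\,Y_N~}
\label{half}
\end{equation}
To compare with (\ref{old}), recall that there are 18 leptonic and 4 singlet
states. With the same counting, $\Delta=\frac29\sum_\alpha Y_\alpha/Y_0$. Thus
(\ref{old}) corresponds to $9/11$ of a lepton per singlet, whereas (\ref{half})
gives $\Delta\le1/9$.

If the rates have a part odd in $\mu_\alpha$, of relative size $\varepsilon$, the
same steps apply with $\lambda_1$ the largest eigenvalue of either $\Gamma_h$. The
cancellation of $D$ is then incomplete, and the bound changes by
${\cal O}(\varepsilon)Y_N$.

\subsection{Resonant decays and ignition}
\label{ss:two}

For flavour independent rates, eqs.~(\ref{pauli}) and (\ref{AB}) give
\begin{equation}
\lambda_1+\lambda_2=U^2(\gamma^++\gamma^-)~,\qquad
\beta^2=g_0^2+a^2b^2~,\qquad a=\frac{\gamma^+-\gamma^-}{\gamma^++\gamma^-}~.
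\end{equation}
The only unknown model parameters in (\ref{main}) are then $M$ and $U^2$. Using
$g_0\le\beta\le g_0+|a|$ we obtain
\begin{equation}
{\cal A}\le\frac{\Delta m}{MU^2+\Delta m}\,Y_N
+2U^2\int dt\int_k|\gamma^+-\gamma^-|\,|D|~.
\label{split}
\end{equation}
The first term falls as $1/U^2$. The second vanishes for decays in vacuum, where
rotational invariance in the rest frame makes the inclusive rates independent of
helicity. An asymmetry exceeding the first term must therefore draw on the
helicity dependence of reactions with the plasma, whatever the matter potential
does. This applies in particular to ignition at large mixing.

The constant $1/2$ in (\ref{half}) cannot be lowered without further information
on the rates or the Hamiltonian. To see this take $MU^2/m_h\to\infty$, so that
$|b|\to1$ and $G$, $G^T$ become proportional to orthogonal projectors. Let $n$
drop to zero first, and let constant rates $\gamma^\pm$ act afterwards. Choose
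$H_-=0$ and $H_+=\Omega\sigma_3/2$ with $\Omega\to\infty$, which imitates a matter
resonance in one helicity.

For $h=-$, one state turns into leptons and the other into antileptons, with no
net effect. For $h=+$ the two states are rapidly mixed, and each particle leaves
an average lepton number $a$. Hence $|\sum_\alpha Y_\alpha|=\beta Y_N/2$, with
$\beta=|a|$. This is within a factor $2/(1+\beta)$ of (\ref{half}), and saturates
it as $\gamma^-/\gamma^+\to0$.

\subsection{Large mixing}

The bound (\ref{half}) makes no use of washout, and does not exclude ignition at
arbitrarily large $U^2$. A complementary bound is derived in Appendix A. It
assumes collision terms linear in $\mu_\alpha$, a source $S\ge0$, and
$Y_\alpha=\chi_\alpha\mu_\alpha$ with constant $\chi_\alpha$. The Hamiltonians
remain arbitrary. With $n'=n(1-n)$,
\begin{equation}
\sum_\alpha|Y_\alpha|\le R_{\rm in}+
\Big[{\cal X}\int dt\int_k\frac{S^2}{n'}
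\Big(\frac1{\lambda_1}+\frac1{\lambda_2}\Big)\Big]^{1/2},\qquad
{\cal X}=\sum_\alpha\chi_\alpha+4\int_kn'(t_0)~.
\label{strong}
\end{equation}
At large mixing both rates grow as $U^2$, so the last term falls as $1/U$.
Suppose, for example, that $\lambda_2\ge\Gamma_0M/\omega$, and let $K$ be the ratio
of $\Gamma_0$ to the Hubble rate at $T=M$. For massless leptons and constant $g_s$,
\begin{equation}
\sum_\alpha|Y_\alpha|\le R_{\rm in}+1.35\,\frac{Y_0}{\sqrt K}~.
\label{K}
\end{equation}

\section{Lepton asymmetry from decays}
\label{se:decay}

\subsection{Arbitrary Hamiltonian}

We now let the rates take their vacuum form,
$\gamma^\pm_\alpha=\gamma_\alpha M/2\omega$, where $\gamma_\alpha$ is the width per
unit mixing with flavour $\alpha$. The Hamiltonian is still arbitrary. This
matters because the matter potential is of first order in $G_F$, while the widths
are of second order. In the notation (\ref{pauli}),
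\begin{equation}
\Gamma_h=\frac M\omega\bar\Gamma\,(1+{\bf g}\cdot\bs\sigma)~,\qquad
A^h_\alpha-B^h_\alpha=\frac M\omega\bar\Gamma\,b_\alpha\sigma_2~.
\end{equation}

Eq.~(\ref{X}) is linear, so it suffices to follow one unit of excess, created at
some moment with given $k$ and $h$. Write it as
$\frac12(x_0+{\bf x}\cdot\bs\sigma)$ and measure its age by
$du=(M/\omega)\bar\Gamma\,dt$. Then
\begin{equation}
\frac{dx_0}{du}=-x_0-{\bf g}\cdot{\bf x}~,\qquad
\frac{d{\bf x}}{du}=\bs\Omega(u)\times{\bf x}-{\bf x}-{\bf g}\,x_0~,
\label{bloch}
\end{equation}
with $x_0(0)=1$, ${\bf x}(0)=0$ and arbitrary $\bs\Omega(u)$. Flavour $\alpha$ is
produced at the rate $b_\alpha x_2$.

It follows from (\ref{bloch}) that $x_0^2-{\bf x}^2=e^{-2u}$. Put
$x_0=e^{-u}\cosh\phi$ and $|{\bf x}|=e^{-u}\sinh\phi$, and let
$\vartheta\in[0,\pi]$ be the angle between ${\bf x}$ and $-{\bf g}$. Because
${\bf g}$ is orthogonal to the second axis,
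\begin{equation}
\frac{d\phi}{du}=g\cos\vartheta~,\qquad |x_2|\le e^{-u}\sinh\phi\,\sin\vartheta~.
\end{equation}
The Hamiltonian enters only through $\vartheta$. The polarisation grows fastest at
$\vartheta=0$, but it is converted into asymmetry best at $\vartheta=\pi/2$.

Let $V(\phi)>0$ be any function with
\begin{equation}
V^2-g^2V'^2\ge\sinh^2\phi~.
\label{hjb}
\end{equation}
By the Cauchy--Schwarz inequality,
\[
\frac{d}{du}\big(e^{-u}V\big)+|x_2|\le
e^{-u}\big(-V+gV'\cos\vartheta+\sinh\phi\sin\vartheta\big)\le0~,
\]
so that $\int|x_2|\,du\le V(0)$. We take
\begin{equation}
V=c\Big(\cosh\frac\phi2+\frac1g\sinh\frac\phi2\Big)^2~.
\end{equation}
In terms of $z=g^{-1}\tanh(\phi/2)$,
\begin{align*}
V^2-g^2V'^2&=c^2(1-g^2)\,z\,(1+z)^2\big[2+(1+g^2)z\big]\cosh^4(\phi/2)~,\\
\sinh^2\phi&=4g^2z^2\cosh^4(\phi/2)~.
\end{align*}
Condition (\ref{hjb}) is thus satisfied by $c=\kappa g/\sqrt{1-g^2}$, where
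\begin{equation}
\kappa^2=\max_{z\ge0}\frac{4z}{(1+z)^2(2+z)}=10\sqrt5-22~,\qquad\kappa<0.601~.
\end{equation}
The maximum lies at $z=(\sqrt5-1)/2$. We have shown that
\begin{equation}
\int_0^\infty|x_2|\,du\le\frac{\kappa\,g}{\sqrt{1-g^2}}~.
\label{x2}
\end{equation}
Summing over the excess, and using (\ref{bsum}) and (\ref{eta}), we arrive at
\begin{equation}
\boxed{~{\cal A}\le\kappa\,g\,Y_N~,\qquad
\int dt\,\Big|\sum_\alpha J_\alpha\Big|\le\kappa\,\eta\,Y_N~}
\label{decay}
\end{equation}
The second inequality bounds the total lepton number when inverse decays are
negligible. If they are not, flavour dependent washout can turn flavour
asymmetries into a total one, and the first inequality should be used in
(\ref{wash}).

Thermal corrections $\delta\gamma^\pm_\alpha$ to the rates can be controlled by
their optical depth,
\[
\tau_{\rm th}=\sup_k\int dt\sum_\alpha
(|\delta\gamma_\alpha^+|+|\delta\gamma_\alpha^-|)\,\Tr P_\alpha~.
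\]
Their direct action on the uncorrected $X_h$ adds at most $\tau_{\rm th}Y_N$ to
${\cal A}$. The change of $X_h$ has the source $-\frac12\{\delta\Gamma_h,X_h\}$,
and by (\ref{tool}) adds at most as much again. Both bounds in (\ref{decay})
therefore increase by no more than $2\tau_{\rm th}Y_N$. When this is not small,
one should use (\ref{main}).

\subsection{Vacuum Hamiltonian}

In vacuum the Hamiltonian is determined by the real matrix
${\rm diag}(M_2,M_3)+M\,{\rm Re}\,\theta^\dagger\theta$. Its traceless part can
have any size and any orientation relative to ${\bf g}$. Indeed, $M_3-M_2$ is free,
and a real rotation of the columns of $\theta$ preserves $M_\nu$. In the
eigenbasis $\bs\Omega=(0,0,y)$, with $y=\delta M/\bar\Gamma$.

Integrating (\ref{bloch}) over $u$ gives linear equations for $I_i=\int x_i\,du$,
\[
I_0+{\bf g}\cdot{\bf I}=1~,\qquad \bs\Omega\times{\bf I}={\bf I}+{\bf g}I_0~.
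\]
Their solution yields the asymmetry per singlet,
\begin{equation}
\epsilon_\alpha=b_\alpha I_2=-\frac{b_\alpha\,g_1\,y}{y^2(1-g_3^2)+1-g^2}~.
\label{static}
\end{equation}
Up to normalisation, this is the known effective decay asymmetry of \cite{ggk}.
The single flavour expression given there, which can approach 1, is twice
(\ref{static}).

The maximum of $|I_2|$ over $y$ is $|g_1|/[2\sqrt{(1-g_3^2)(1-g^2)}]$. At fixed $g$
it is largest for $g_3=0$, where it equals the right hand side of (\ref{x2}) with
$\kappa$ replaced by $1/2$. With (\ref{eta}),
\begin{equation}
\max\Big|\sum_\alpha\epsilon_\alpha\Big|=\frac\eta2~.
\label{exact}
\end{equation}
So the best constant in the second inequality (\ref{decay}) lies between $0.5$ and
$0.601$. No matter potential, however it depends on time or on the asymmetry,
improves on the best vacuum resonance by more than a factor $2\kappa\simeq1.2$.

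Finally, drop the term $1-g^2$ in the denominator of (\ref{static}). Using
(\ref{bsum}), $1-g^2\le1-g_3^2$ and $|g_1|\le g\sqrt{1-g_3^2}$, we find
\begin{equation}
\sum_\alpha|\epsilon_\alpha|\le\frac gy=\frac{s_1-s_2}{2\,\delta M}~.
\label{dM}
\end{equation}
The right hand side does not depend on $U^2$.

\section{Constraints on masses and couplings}
\label{se:con}

For numerical values we take $g_s=75$, so that $Y_0=0.0111$, together with
$\Delta m^2_{\rm sol}=7.5\times10^{-5}$~eV$^2$ and $m_h=0.05$~eV. For equal widths
this gives $r=0.705$, $\eta=0.412$ in the normal hierarchy (NH), and $r=0.0076$,
$\eta=0.0038$ in the inverted one (IH). Since $g\le r$, the ceilings are as
follows.

\begin{center}
\begin{tabular}{llcc}
\hline
Case & Eq. & per singlet & yield\\
\hline
Counting of states \cite{sh} & (\ref{old}) & $0.818$ & $9.1\times10^{-3}$\\
Any rates, any $H$: ${\cal A}$ & (\ref{half}) & $0.5$ & $5.6\times10^{-3}$\\
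Decays, NH, any $H$: ${\cal A}$ & (\ref{half}) & $0.414$ & $4.6\times10^{-3}$\\
Decays, NH, any $H$: total $L$ & (\ref{decay}) & $0.248$ & $2.8\times10^{-3}$\\
Decays, NH, vacuum: total $L$ (attained) & (\ref{exact}) & $0.206$ & $2.3\times10^{-3}$\\
Decays, IH, any $H$: ${\cal A}$ & (\ref{decay}) & $0.0046$ & $5.1\times10^{-5}$\\
\hline
\end{tabular}
\end{center}

\noindent
In the normalisation of \cite{ls}, the ceiling $n_{\nu_e}/s\simeq7\times10^{-4}$
becomes $4.3\times10^{-4}$ in general and $2.1\times10^{-4}$ for decays.

As a benchmark for dark matter production we use
$Y_{\rm req}=6.6\times10^{-5}$. This is the minimal flavour symmetric asymmetry for
$M_1=7.1$~keV, quoted in \cite{est} from \cite{gl15} with an uncertainty of
10--20\%. The conversion into $N_1$ is absent from (\ref{kin2}), but this does not
affect the bounds on ${\cal A}$, which use only (\ref{X}). If the asymmetry comes
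from decays with equal widths, three consequences follow.

\noindent
(i) The mixing is bounded for every Hamiltonian. From (\ref{g0}) and
(\ref{decay}),
\begin{equation}
U^2\le\kappa\,\frac{Y_0}{Y_{\rm req}}\,\frac{\Delta m}{M}
\simeq4\times10^{-9}\,\frac{\rm GeV}{M}\qquad({\rm NH})~.
\end{equation}

\noindent
(ii) For the inverted hierarchy the supplied asymmetry is below the benchmark for
all masses, mixings, phases and Hamiltonians, even before washout and dilution.
This agrees with the absence of a resonant decay region for IH in \cite{dgkst},
and traces it to the small ratio $\Delta m/(m_h+m_l)$.

\noindent
(iii) For the vacuum Hamiltonian, the condition $\delta M\ll\Delta m$ of \cite{sh}
(see also \cite{rs}) becomes an explicit inequality, the same for all mixings. For
$m_b\ll M\ll M_W$ the tree level width is
$\gamma\simeq25\,G_F^2M^5/192\pi^3$ \cite{widths}, and (\ref{dM}) gives
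\begin{equation}
\frac{\delta M}{\Delta m}\le\frac{\gamma}{2M}\,\frac{Y_0}{Y_{\rm req}}
\simeq5\times10^{-7}\Big(\frac{M}{10~{\rm GeV}}\Big)^4~.
\end{equation}

Conclusion (ii) is sensitive to the equality of the widths. Let
$\gamma_e=\gamma_\mu=\gamma$ and $\gamma_\tau=(1-\delta_\tau)\gamma$, so that
$G=\gamma(\theta^\dagger\theta-\delta_\tau P_\tau)$. The components of
$\theta^\dagger\theta$ and $P_\tau$ in the $(1,3)$ plane have lengths $\Delta m/2M$
and $m_{\tau\tau}/2M$, where $m_{\tau\tau}=|(M_\nu)_{\tau\tau}|$. If $\psi$ is the
angle between them, (\ref{sv}) gives
\begin{equation}
s_1-s_2=\frac\gamma M\,\big|\Delta m-\delta_\tau m_{\tau\tau}e^{i\psi}\big|~,
\qquad r\ge\frac{\delta_\tau m_{\tau\tau}-\Delta m}{m_h+m_l}~.
\label{tau}
\end{equation}
In the last step we used $s_1+s_2\le\gamma(m_h+m_l)/M$.

The size of the effect can be estimated at the parton level. The width amounts to
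about twelve muon-like channels and their conjugates. For mixing with $\nu_\tau$,
seven more of the charged current channels contain a $\tau$ than for mixing with
$\nu_e$. Each is reduced by $8m_\tau^2/M^2$, so that
$\delta_\tau\approx5m_\tau^2/M^2$. For IH, $m_{\tau\tau}$ can reach $0.025$~eV,
while $\Delta m\simeq8\times10^{-4}$~eV. The $\tau$ term in (\ref{tau}) can thus
dominate for $M\lesssim20$~GeV.

At $M=10$~GeV one gets $r\gtrsim0.03$, and the attainable value (\ref{exact})
corresponds to a yield of about $10^{-4}$, above the benchmark. This estimate
ignores washout, dilution and the time of decay. It does not establish a viable
region, nor a conflict with \cite{dgkst}. It does indicate that an exclusion of
resonant decays for IH in this mass range has to use flavour dependent widths.

\section{Conclusions}
\label{se:end}

We have bounded the late lepton asymmetry of the $\nu$MSM without solving for the
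oscillations. The supplied asymmetry is limited by the difference between the two
damping rates of the singlets, eq.~(\ref{main}), and never exceeds one half per
singlet. This replaces the counting estimate of \cite{sh} by a smaller value that
is derived from the kinetic equations. Unlike a scan, the result covers every mass
splitting and phase, including the nonlinear regime of \cite{dgkst}.

The difference between the damping rates has three sources: the mass difference of
the active neutrinos, the helicity dependence of reactions with the plasma, and
the flavour dependence of the rates. The first limits the lepton number from
decays to $0.25$ per singlet for the normal hierarchy, of which $0.21$ is
attainable. The second is needed for ignition at large mixing, where the asymmetry
eventually falls at least as $1/U$. The third can be the leading one for decays in
the inverted hierarchy.

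The scope of these statements should be kept in mind. They hold within
eqs.~(\ref{kin1})--(\ref{AB}). Passing from the supplied to the final asymmetry
involves the two remainders in (\ref{wash}), for which we have given explicit
expressions but no universal numerical bound. Our conditions are necessary and not
sufficient. In particular, we have not derived the boundary $M<50$~GeV found
numerically in \cite{dgkst}. Evaluating (\ref{main}) and (\ref{strong}) with
tabulated thermal rates would give a ceiling at each point of the $(M,U^2)$ plane
without a scan.

\appendix
\section{The bound for strongly coupled singlets}

We set $n(\xi\mp\mu_\alpha)=n\pm\mu_\alpha n'$ and $Y_\alpha=\chi_\alpha\mu_\alpha$,
and fix $H_h$ to its values on the solution under study. Consider the adjoint
system
\begin{align}
-\dot O_h&=i[H_h,O_h]-\frac12\sum_\alpha\Big(\{A^h_\alpha,O_h-o_\alpha\}
+\{B^h_\alpha,O_h+o_\alpha\}\Big)~,\\
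-\chi_\alpha\dot o_\alpha&=\sum_h\int_kn'\,
\Tr\big[A^h_\alpha(O_h-o_\alpha)-B^h_\alpha(O_h+o_\alpha)\big]~,
\end{align}
solved backwards from $O_h(t)=0$ and $o_\alpha(t)=\sgn\,Y_\alpha(t)$. With
$O=O_++O_-^T$, substitution gives
\begin{equation}
\frac d{dt}\Big(\sum_\alpha o_\alpha Y_\alpha
+\sum_h\int_k\Tr[O_h(\rho_h-n)]\Big)=\int_kS\,\Tr O~.
\label{pair}
\end{equation}
For $S=0$ the bracket is conserved. The proof of (\ref{wash}) applies to the
linearised equations as well, with $R_{\rm sp}=0$, for any initial time and data.
The bracket is therefore bounded by $R_{\rm in}$ for all data, which means that
$|o_\alpha|\le1$ and $-1\le O_h\le1$ at all times. Returning to $S\ne0$, we get
from (\ref{pair})
\begin{equation}
\sum_\alpha|Y_\alpha(t)|\le R_{\rm in}+\int dt\int_kS\,|\Tr O|~.
\label{dual}
\end{equation}

Next define $E=\sum_\alpha\chi_\alpha o_\alpha^2+\sum_h\int_kn'\,\Tr O_h^2$. The
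Hamiltonian drops out of its derivative,
\begin{align}
\dot E&=2{\cal D}+\sum_h\int_k\dot n'\,\Tr O_h^2~,\\
{\cal D}&=\sum_{h,\alpha}\int_kn'\,
\Tr\big[A^h_\alpha(O_h-o_\alpha)^2+B_\alpha^h(O_h+o_\alpha)^2\big]~.
\end{align}
For $S\ge0$ we have $\dot n'\le0$. Since $\Tr O_h^2\le2$, $E(t_0)\ge0$ and
$E(t)\le\sum\chi_\alpha$, it follows that $2\int{\cal D}\,dt\le{\cal X}$.

Now transpose the terms with $h=-$, using $(B^-_\alpha)^T=A^+_\alpha$ and
$(A^-_\alpha)^T=B^+_\alpha$. Combine them with the terms with $h=+$ by the
inequality $F_1^2+F_2^2\ge\frac12(F_1+F_2)^2$ for Hermitean matrices. The
$o_\alpha$ cancel, and
\begin{equation}
2{\cal D}\ge\int_kn'\,\Tr[\Gamma_+O^2]
\ge\int_kn'\,\frac{(\Tr O)^2}{\Tr\Gamma_+^{-1}}~.
\end{equation}
The last step is the Cauchy--Schwarz inequality. Applying it once more, to the
integral in (\ref{dual}), gives (\ref{strong}).

To obtain (\ref{K}), put $x=M/T$, let $q$ be the physical momentum in units of
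$T$, and let ${\cal H}_M$ be the Hubble rate at $x=1$. Then $\xi^2=q^2+x^2$,
$dt=x\,dx/{\cal H}_M$, $S=n'{\cal H}_M/\xi$ and
$\Tr\Gamma_+^{-1}\le2\xi/(x\Gamma_0)$. In polar coordinates in the $(q,x)$ plane,
\begin{equation}
\int dt\int_k\frac{S^2}{n'}\Tr\Gamma_+^{-1}\le
\frac{T^3}{s}\,\frac{1}{\pi^2K}\int dx\,dq\,\frac{q^2n'}{\xi}
=\frac{T^3}{s}\,\frac{\pi}{24K}~.
\end{equation}
With $\chi_\alpha=T^3/2s$ one has ${\cal X}\le11T^3/6s$. Dividing by
$Y_0=3\zeta(3)T^3/\pi^2s$ gives the coefficient
$\pi^2\sqrt{11\pi}/[36\,\zeta(3)]<1.35$.

\end{document}
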